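\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SP}{\mathrm{SP}}
\begin{document}
\title{Vickrey Auctions for Mixtures of Regular Distributions: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Sivan and Syrgkanis~\cite{SS13} showed that if every bidder's value comes from a
mixture of $k$ regular distributions, then the Vickrey auction with one extra
bidder per component earns at least half of the optimal revenue from the
original bidders. They also showed that one extra bidder is enough when a
component dominates the others in hazard rate. We prove both theorems from the
definitions by one short argument. It integrates a pointwise bound on the slope
of posted-price revenue, and this bound passes directly to mixtures. The argument
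also weakens hazard rate dominance to first-order dominance, and improves the
guarantees for extra bidders drawn from the mixture itself.
\end{abstract}

\section{Introduction}

Competition can substitute for knowledge of the market. Bulow and
Klemperer~\cite{BK96} proved that, for i.i.d.\ regular values, the Vickrey auction
with $n+1$ bidders earns at least as much as the best auction with $n$. Sivan and
Syrgkanis~\cite{SS13} extended this, at the cost of a factor $2$, to a market made
of $k$ population groups. Values within a group are regular, but each bidder's
group is random, so the bidders may be neither regular nor identically
distributed.

Their proof first reveals every bidder's group to the seller. It then invokes a
theorem of Roughgarden, Talgam-Cohen and Yan~\cite{RTY12} on regular markets. A
second argument, comparing the virtual values of the winners of two auctions,
handles the case of a dominant group. We give one proof of both results that needs
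none of these steps.

\paragraph{The slope of revenue.}
Write $\bar G=1-G$. Posting the price $z$ to a bidder with distribution $G$ earns
$z\bar G(z)$. All we use about a regular $G$ is that
\[
  \bigl(z\bar G(z)\bigr)'\le \bar G(z)^2 .
\]
The left side is the marginal gain from raising the price. The right side is the
probability that competition from a second such bidder raises the price past $z$.

\begin{example}[One bidder]
Integrating from $0$ to any price $r$ gives
$r\bar G(r)\le\int_0^\infty\bar G^2=\E[\min\{v,v'\}]$, where $v,v'$ are independent
draws from $G$. This is the Bulow--Klemperer theorem for $n=1$. For general $n$ we
do the same integration, starting at the highest competing value instead of
at~$0$.
\end{example}

\subsection*{Our Results}

\paragraph{First result (Section~\ref{sec:targeted}): One extra bidder per group.}
We prove the main theorem of~\cite{SS13} in a stronger form. The factor $2$ holds
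for any extra bidders whose highest value exceeds each level $z$ with at least half
the probability that a member of any one group does.

\paragraph{Second result (Section~\ref{sec:dominant}): One extra bidder in all.}
It follows that a single bidder from a first-order dominant group suffices. This
contains Theorem~2 of~\cite{SS13} under the standard definition of hazard rate
dominance. The definition written in~\cite{SS13} compares hazard rates only where
the supports meet, and read literally it makes that theorem false. We give a
counterexample and prove a corrected bound for that reading too.

\paragraph{Third result (Section~\ref{sec:untargeted}): Extra bidders from the whole
population.}
If each group has weight at least $\delta$, then $\lceil(\ln 2)/\delta\rceil$ bidders
drawn from the mixture give the factor $2$. The bound in~\cite{SS13} uses
$\Theta((\log k)/\delta)$ bidders and has a larger factor.

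\paragraph{Related Work.}
Hartline and Roughgarden~\cite{HR09} obtained the factor $2$ for non-identical
regular bidders who are all duplicated, by comparing virtual surpluses. The closest
earlier proof to ours is that of Fu, Liaw and Randhawa~\cite{FLR19}. They reprove
the theorem of~\cite{HR09} by showing, through the geometry of revenue curves, that
the Vickrey auction with duplicates earns at least as much as Ronen's lookahead
auction~\cite{R01}. We take our outline from them: apply Ronen's bound, then let an
extra bidder compete with the highest original bidder. Inequality~\eqref{eq:ronen}
below is Ronen's argument.

The slope bound is also known. It is the differential form of the inscribed
triangle property of Hartline and Roughgarden~\cite{HR14}, which Feng and
Jin~\cite{FJ24} study as quasi-regularity. Huang~\cite{H26} uses it, in the form
$G\bar G\le zg$, for selling many items to one buyer.

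Our contribution is to replace the geometric comparison by a single integration of
this bound. There is no change to quantile space, no monopoly price and no
conditional distribution to analyze. Since the bound can be averaged over groups,
the proof applies to irregular bidders as they are, without a reduction to the
regular case or to one duplicate per bidder. The steps we borrow are proved in
full below.

\section{Preliminaries}

\paragraph{Basic model.}
One item is sold to $n\ge1$ bidders with quasi-linear utilities and independent
values $v_1,\dots,v_n\ge0$. As in~\cite{SS13}, an auction is deterministic and
truthful in dominant strategies. Losers pay nothing, and the winner pays at most
his value. Let $v_{(1)}\ge v_{(2)}$ be the two highest values, and let
$m_i=\max_{j\ne i}v_j$. When $n=1$ we set $v_{(2)}=m_1=0$. We write
$x^+=\max\{x,0\}$.

\paragraph{Distributions and regularity.}
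Each group distribution $G\in\{G_1,\dots,G_k\}$ has a density $g$ that is positive
on an interval of $[0,\infty)$, its support, and zero elsewhere. It is
\emph{regular}: $\phi(z)=z-\bar G(z)/g(z)$ is non-decreasing on the support. Bidder
$i$ has distribution $F_i=\sum_t p_{i,t}G_t$, where $p_{i,t}\ge0$ and
$\sum_tp_{i,t}=1$. The functions $z\bar G_t(z)$ are locally absolutely continuous,
and statements about derivatives are meant almost everywhere.

\paragraph{Revenue objective.}
$\OPT$ is the supremum of expected revenue over auctions for the $n$ original
bidders. Myerson's optimal auction~\cite{M81}, with ties broken in a fixed order, is
of the kind described above, so randomization and Bayesian truthfulness do not raise
this benchmark. Extra bidders are independent of the original ones. $\SP$ is the
expected revenue of the Vickrey auction on all bidders, original and extra, that
is, their expected second-highest value.

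\section{Targeted Recruiting: One Bidder per Group}
\label{sec:targeted}

\begin{theorem}[{\cite[Theorem 1]{SS13}}]\label{thm:main}
With $k$ extra bidders, one drawn from each of $G_1,\dots,G_k$, we have
$\OPT\le2\,\SP$.
\end{theorem}

The highest of these extra values exceeds $z$ with probability at least
$\bar G_t(z)$ for every $t$. So Theorem~\ref{thm:main} is a special case of the
following.

\begin{theorem}\label{thm:general}
Let $Y$ be the highest value of an extra bidder, and let $H(z)=\Pr[Y>z]$. If
$\bar G_t(z)\le2H(z)$ for all $t$ and all $z\ge0$, then $\OPT\le2\,\SP$.
\end{theorem}

Regularity enters only through the slope bound.

\begin{lemma}\label{lem:slope}
If $G$ is regular, then $(z\bar G(z))'\le\bar G(z)^2$ on $[0,\infty)$.
\end{lemma}

\begin{proof}
Both sides are $1$ below the support and $0$ above it. Inside the support, whose
lower end we call $L$, we have $(z\bar G)'=\bar G-zg=-\phi g$. As $\phi$ is
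non-decreasing,
\[
  \phi(z)G(z)\ \ge\ \int_L^z\phi g\ =\ L-z\bar G(z)\ \ge\ -z\bar G(z).
\]
Substituting $\phi=z-\bar G/g$ gives $zg\ge G\bar G$. Hence
$\bar G-zg\le\bar G-G\bar G=\bar G^2$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:general}]
Fix an auction for the original bidders. Given the other values $v_{-i}$,
truthfulness forces all winning bids of bidder $i$ to pay the same price $\pi_i$
(put $\pi_i=0$ if no bid wins). Let $r_i=\max\{\pi_i,m_i\}$, which depends only on
$v_{-i}$. A winner with $v_i<m_i$ pays at most $v_i\le v_{(2)}$. A winner with
$v_i\ge m_i$ has $v_i\ge r_i$ and pays at most $r_i$. So the revenue is at most
$v_{(2)}+\sum_ir_i\one\{v_i\ge r_i\}$, and
\begin{equation}\label{eq:ronen}
  \E[\text{revenue}]\ \le\ \E[v_{(2)}]+\sum_i\E\bigl[r_i\bar F_i(r_i)\bigr].
\end{equation}

Averaging Lemma~\ref{lem:slope} over the groups and using the hypothesis,
\[
  \bigl(z\bar F_i(z)\bigr)'\ \le\ \sum_tp_{i,t}\,\bar G_t(z)^2\ \le\ 2\bar F_i(z)H(z).
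\]
Integrate from $m_i$ to $r_i$. Since $\bar F_i(z)H(z)=\Pr[\min\{v_i,Y\}>z]$, we get
\begin{equation}\label{eq:integrate}
\begin{split}
  r_i\bar F_i(r_i)\ &\le\ m_i\bar F_i(m_i)+2\int_{m_i}^\infty\bar F_i(z)H(z)\,dz\\
  &=\ \E\Bigl[\,m_i\one\{v_i>m_i\}+2\bigl(\min\{v_i,Y\}-m_i\bigr)^+\Bigm|v_{-i}\Bigr].
\end{split}
\end{equation}
The quantity in brackets is zero unless $v_i>m_i$. That happens for at most one $i$,
and then $v_i=v_{(1)}$ and $m_i=v_{(2)}$. Substituting into~\eqref{eq:ronen},
\[
  \E[\text{revenue}]\ \le\
  2\,\E\Bigl[v_{(2)}+\bigl(\min\{v_{(1)},Y\}-v_{(2)}\bigr)^+\Bigr].
\]
The last bracket is the second-highest of $v_1,\dots,v_n,Y$, so its expectation is
at most $\SP$.
\qed
\end{proof}

Two strengthenings noted in~\cite{SS13} also follow. The bound holds against a seller
who sees each original bidder's group, and it holds when these groups are correlated.
In both cases, condition on the groups and apply Theorem~\ref{thm:general} with each
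$F_i$ equal to a single $G_t$.

\paragraph{Lower bound.}
The factor in Theorem~\ref{thm:general} is tight. Take one bidder who is uniform on
$[1,1+\varepsilon]$, and let $Y$ be an independent copy of his value with probability
$1/2$ and zero otherwise. Then $\OPT\ge1$ and $\SP\le(1+\varepsilon)/2$. We do not
determine the best factor in Theorem~\ref{thm:main}, which is at least
$4/3$~\cite{HR09}.

\section{One Extra Bidder from a Dominant Group}
\label{sec:dominant}

The hazard rate of $G_t$ is $h_t=g_t/\bar G_t$. It is $0$ below the support and is
taken to be $\infty$ above it. In the standard sense~\cite{Orders}, $G_1$ dominates
$G_t$ in hazard rate if $h_1\le h_t$ on $[0,\infty)$. It dominates $G_t$ to first
order if $\bar G_1\ge\bar G_t$.

\begin{theorem}\label{thm:dominant}
Suppose $G_1$ dominates every $G_t$, either in hazard rate or merely to first order.
With one extra bidder drawn from $G_1$, we have $\OPT\le2\,\SP$.
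\end{theorem}

\begin{proof}
Since $\bar G_t(z)=\exp(-\int_0^zh_t)$, hazard rate dominance implies first-order
dominance. Apply Theorem~\ref{thm:general} with $H=\bar G_1$.
\qed
\end{proof}

\paragraph{Supports with different lower ends.}
In~\cite{SS13} the inequality $h_1\le h_t$ is required only on the intersection of
the supports. This agrees with the standard definition when the supports start at
the same point, but in general it is too weak. Let $G_1$ be exponential with mean
$1$, and let $G_2$ be $G_1$ shifted up by $100$. Both are regular, and $h_1=h_2=1$ on
$[100,\infty)$. For a single bidder drawn from their equal mixture, the price $100$
earns at least $50$. With an extra bidder from $G_1$, however, $\SP\le\E[Y]=1$.

The proof in~\cite{SS13} equates Vickrey revenue with virtual surplus. That identity
requires each bidder to get zero utility at his lowest possible value, which fails
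here. Our argument covers the weaker definition once this utility is accounted for.

\begin{proposition}
Suppose that for every $t$ the supports of $G_1$ and $G_t$ intersect in an interval
of positive length, on which $h_1\le h_t$. Let $L_i$ be the lower end of the support
of bidder $i$'s group. With one extra bidder of value $Y\sim G_1$,
\[
  \OPT\ \le\ 2\,\SP+\sum_i\E\bigl[(L_i-\max\{m_i,Y\})^+\bigr].
\]
In particular, the factor $2$ holds whenever the lowest values get zero utility.
\end{proposition}

\begin{proof}
Condition on the groups, and say $F_i=G_t$. The support of $G_t$ cannot extend above
that of $G_1$: otherwise $\int h_1$ would diverge on the intersection while $\int h_t$
stayed finite. So a point $z$ in the support of $G_t$ is either below the support of
$G_1$, where $G_1(z)=0$, or inside it, where $zh_t(z)\ge zh_1(z)\ge G_1(z)$ by
Lemma~\ref{lem:slope}. In both cases
$(z\bar G_t)'=\bar G_t\,(1-zh_t)\le\bar G_tH$, with $H=\bar G_1$. For $z<L_i$ the
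derivative is $1=\bar G_tH+G_1$. Thus~\eqref{eq:integrate} holds with the additional
term
\[
  \int_{m_i}^\infty\one\{z<L_i\}\,G_1(z)\,dz=\E_Y\bigl[(L_i-\max\{m_i,Y\})^+\bigr],
\]
and the rest of the proof of Theorem~\ref{thm:general} is unchanged.
\qed
\end{proof}

\section{Non-Targeted Recruiting}
\label{sec:untargeted}

Suppose now that extra bidders can only be drawn independently from a mixture
$F=\sum_tp_tG_t$. Theorems 3 and 4 of~\cite{SS13} treat the case where every $F_i$
equals $F$. They give the factor $2(k+1)/k$ with $\Theta((\log k)/\delta)$ extra
bidders when all $p_t\ge\delta$, and the factor $2e/(e-1)$ with $1/p_1$ extra bidders
when $G_1$ is dominant. Theorem~\ref{thm:general} improves both, because it does not
need all groups to be represented at the same time.

\begin{theorem}
Let $\delta>0$. Suppose that $p_t\ge\delta$ for all $t$, or that $p_1\ge\delta$ and
$G_1$ dominates every $G_t$ to first order. With $N=\lceil(\ln2)/\delta\rceil$ extra
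bidders drawn from $F$, we have $\OPT\le2\,\SP$.
\end{theorem}

\begin{proof}
If $p_t\ge\delta$, then some extra bidder belongs to group $t$ with probability at
least $1-(1-\delta)^N\ge1/2$. Given this event, the first such bidder has
distribution $G_t$, so $H\ge\bar G_t/2$. Under either assumption, the hypothesis of
Theorem~\ref{thm:general} follows.
\qed
\end{proof}

\end{document}
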